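\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\Max}{\operatorname{Max}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[The intermediate value theorem in rings of functions]{A characterization of the rings of functions\\ satisfying the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ring $C(X)$ of continuous real functions on a compact Hausdorff space $X$ satisfies the intermediate value theorem for polynomials if and only if $X$ is a hereditarily indecomposable $F$-space. The necessity of these conditions was proved in 1996 by Henriksen, Larson and Martinez, who left open whether an infinite connected example exists. We obtain connected examples of every dimension. This proves a conjecture of Dow and Hart on monic polynomials for $F$-spaces, and refutes their suggestion that the full intermediate value theorem might force zero-dimensionality.

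These results follow from a local-global principle. A commutative $f$-ring with identity satisfies the intermediate value theorem if and only if it has bounded inversion, its localizations at maximal ideals are totally ordered and satisfy the theorem, and its space of maximal ideals is hereditarily indecomposable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All rings in this paper are commutative and have an identity. Compact spaces are Hausdorff, and a \emph{continuum} is a compact connected space, not necessarily metrizable. We write $C(X)$ for the ring of continuous real functions on a Tychonoff space $X$, and $\beta X$ for the \v{C}ech--Stone compactification of $X$.

An \emph{$f$-ring} is a lattice-ordered ring which is a subdirect product of totally ordered rings. The basic example is $C(X)$. An $f$-ring $A$ is an \emph{IVT ring} if, whenever $p \in A[t]$ and $u,v \in A$ satisfy $p(u) \leq 0 \leq p(v)$, there is $w \in A$ such that
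\[ u \wedge v \leq w \leq u \vee v \quad \text{and} \quad p(w) = 0. \]
We call $X$ an \emph{IVT-space} if $C(X)$ is an IVT ring. In this case the classical intermediate value theorem supplies a root over each point of $X$, and the issue is whether the roots can be chosen continuously.

For totally ordered rings the property is well understood. The ordered fields which have it are the real closed fields, and Cherlin and Dickmann \cite{CD83} showed that the ordered integral domains which have it are the convex subrings of real closed fields. Its study for $f$-rings was begun by Henriksen, Larson and Martinez \cite{HLM96} and continued by Larson \cite{larson02}.

Two topological conditions arise. A space $X$ is an \emph{$F$-space} if for each $f \in C(X)$ there is $k \in C(X)$ with $f = k|f|$. A compact space is \emph{hereditarily indecomposable} if, of any two subcontinua which meet, one contains the other. This holds trivially in zero-dimensional compact spaces, and it also holds in certain non-degenerate continua, of which the pseudo-arc is the best known. In 1996, Henriksen, Larson and Martinez proved the following:

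\begin{thml}[\cite{HLM96}]
\label{thml:HLM}
Every compact IVT-space is a hereditarily indecomposable $F$-space. Every compact zero-dimensional $F$-space is an IVT-space.
\end{thml}

They left open whether there is an infinite compact connected IVT-space. In 2000, Dow and Hart obtained a partial converse to the first assertion:

\begin{thml}[\cite{DH00}]
\label{thml:DH}
If $X$ is a compact hereditarily indecomposable $F$-space, then the intermediate value theorem holds in $C(X)$ for polynomials of the form $(t-f_1) \cdots (t-f_n)$ with $f_1,\ldots,f_n \in C(X)$.
\end{thml}

Dow and Hart asked for a characterization of IVT-spaces, and conjectured that their result extends to monic polynomials. For general polynomials, whose coefficients may vanish, they suggested that the intermediate value theorem might characterize zero-dimensionality. We show instead that the necessary conditions in Theorem \ref{thml:HLM} are sufficient.

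\begin{thm}
\label{thm:spaces}
A Tychonoff space $X$ is an IVT-space if and only if $\beta X$ is a hereditarily indecomposable $F$-space. In particular, the compact IVT-spaces are exactly the compact hereditarily indecomposable $F$-spaces.
\end{thm}

This includes the conjecture on monic polynomials in the setting of Theorem \ref{thml:DH}. The conjecture is worded in \cite{DH00} without mention of $F$-spaces, and we show in Proposition \ref{prop:metric} that it fails if this hypothesis is dropped. Theorem \ref{thm:spaces} also settles the existence problem:

\begin{thm}
\label{thm:continua}
For each $n \in \{1,2,\ldots,\infty\}$ there is a continuum of covering dimension $n$ which is an IVT-space. Every continuum is a continuous image of a one-dimensional continuum which is an IVT-space.
\end{thm}

We deduce Theorem \ref{thm:spaces} from a characterization of all IVT rings. An $f$-ring has \emph{bounded inversion} if each element $a \geq 1$ is a unit. In such a ring the space $\Max A$ of maximal ideals is compact, and each localization at a maximal ideal is a quotient $f$-ring of $A$ (Lemma \ref{lem:stalks}).

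\begin{thm}
\label{thm:rings}
An $f$-ring $A$ is an IVT ring if and only if
\begin{enumerate}
\item $A$ has bounded inversion;
\item the localization of $A$ at each maximal ideal is a totally ordered IVT ring; and
\item $\Max A$ is hereditarily indecomposable.
\end{enumerate}
\end{thm}

The role of the last condition can be seen in a single example.

\medskip\noindent
\textbullet\ The curve $t^3 - 3t = y$ consists of three sheets over the $y$-axis, joined at two turning points. A continuous root of $t^3 - 3t - f$ divides $X$ into three closed sets, one for each sheet, and consecutive sets can meet only over the appropriate turning point.
\medskip

\noindent
Krasinkiewicz and Minc \cite{KM77} characterized hereditary indecomposability by the existence of divisions of just this kind (see Theorem \ref{thml:KM} below). The difficulty is to pass from three sheets to many, when the sheets are joined in a pattern which varies over $X$. For patterns which vary over a finite graph, Hoehn and Oversteegen obtained the following approximate result (see also \cite[Theorem 6]{HO20}):

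\begin{thml}[{\cite[Theorem 20]{HO16}}]
\label{thml:HO}
Let $f$ be a continuous map from a hereditarily indecomposable compact metric space $X$ to a finite graph $G$, and suppose $M \subseteq G \times (0,1)$ separates $G \times \{0\}$ from $G \times \{1\}$. Then $X$ admits continuous maps into any given neighborhood of $M$ whose first coordinates are arbitrarily close to $f$.
\end{thml}

This does not apply directly to our problem, since the coefficients of a polynomial need not factor through a graph, even approximately, and since we need exact roots. We adapt the method of \cite{HO16}, in which a linearly ordered system of sheets is shortened by repeated folding, to sections of an arbitrary sheaf over a compact space. In this form it needs no metric, no bound on dimension and no general position. As a by-product we remove the graph from Theorem \ref{thml:HO}:

\begin{thm}
\label{thm:approx}
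A compact space $X$ is hereditarily indecomposable if and only if for every continuous $F: X \times [0,1] \to \R$ with $F(x,0) \leq 0 \leq F(x,1)$ for all $x$, and every $\varepsilon > 0$, there is a continuous $g: X \to [0,1]$ with $|F(x,g(x))| < \varepsilon$ for all $x$.
\end{thm}

\bigskip
Section \ref{sec:notation} collects terminology. In Section \ref{sec:stalks} we represent an $f$-ring by its stalks and prove that the conditions of Theorem \ref{thm:rings} are necessary. In Section \ref{sec:fences} we cut the unit interval of the ring into pieces on which a given polynomial is monotone, and in Section \ref{sec:ladders} we arrange the roots in these pieces into a structure which we call a ladder. Section \ref{sec:shortening} contains the topological core of the argument: over a hereditarily indecomposable space, every ladder of odd length yields a global section. Theorems \ref{thm:spaces}--\ref{thm:approx} are proved in Section \ref{sec:applications}, and Section \ref{sec:discussion} closes with remarks and questions.

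\subsection{Connected $F$-spaces}
\label{sec:copower}

An infinite compact $F$-space contains no non-trivial convergent sequence, so the continua of Theorem \ref{thm:continua} cannot be metrizable. They can, however, be obtained from metric continua by a standard construction.

Let $K$ be a compact space and let $\U$ be a free ultrafilter on $\N$. The \emph{ultracopower} of $K$ is the subspace
\[ K_\U = \bigcap_{S \in \U} \overline{S \times K} \]
of $\beta(\N \times K)$; see \cite{bankston87}. Gillman and Henriksen \cite{GH56} proved that the \v{C}ech--Stone remainder of a locally compact, $\sigma$-compact space is an $F$-space, and it follows that $K_\U$ is one. On the other hand, $K_\U$ inherits connectedness, dimension and hereditary indecomposability from $K$ (Lemma \ref{lem:copower}). Thus an ultracopower of the pseudo-arc is a concrete example of a connected IVT-space.

\section{Definitions and notation}
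\label{sec:notation}

In an $f$-ring we put $a^+ = a \vee 0$, $a^- = (-a) \vee 0$ and $|a| = a^+ + a^-$. We use freely the relations $a^+a^- = 0$, $|ab| = |a||b|$ and $a^2 \geq 0$, which hold because they hold in totally ordered rings. An \emph{$\ell$-ideal} is an ideal which contains $a$ whenever it contains some $b$ with $|a| \leq |b|$. The quotient by an $\ell$-ideal is again an $f$-ring. The inverse of a unit $a \geq 0$ is $a(a^{-1})^2 \geq 0$. In particular, an $f$-ring with bounded inversion is a $\Q$-algebra in which the positive rationals are non-negative units.

To verify that an $f$-ring is an IVT ring, it suffices to treat the case $u = 0$, $v = 1$. Indeed, we may replace $p(t)$ by $p(u + t(v-u))$, and $u + w(v-u)$ lies between $u \wedge v$ and $u \vee v$ whenever $0 \leq w \leq 1$.

A compact space is an $F$-space if and only if for each continuous $f$ the sets $\{f > 0\}$ and $\{f < 0\}$ have disjoint closures. In an $F$-space, every bounded continuous function on a cozero set extends continuously to the whole space \cite[14.25]{GJ60}. Closed subspaces of compact $F$-spaces are $F$-spaces, and closed subspaces of compact hereditarily indecomposable spaces are hereditarily indecomposable.

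We use the theorem of Krasinkiewicz and Minc in the following form.

\begin{thml}[{\cite{KM77}; see \cite[Theorem 1.1]{HMP00}}]
\label{thml:KM}
A compact space $Y$ is hereditarily indecomposable if and only if for all disjoint closed sets $P, Q \subseteq Y$ and all open sets $U \supseteq P$ and $V \supseteq Q$, there are closed sets $Y_1,Y_2,Y_3$ covering $Y$ such that
\[ P \subseteq Y_1, \quad Q \subseteq Y_3, \quad Y_1 \cap Y_3 = \emptyset, \quad Y_1 \cap Y_2 \subseteq V, \quad Y_2 \cap Y_3 \subseteq U. \]
\end{thml}

One can always arrange in addition that $Y_2$ misses $P \cup Q$. To do so, apply the theorem to disjoint closed neighborhoods $P' \subseteq U$ of $P$ and $Q' \subseteq V$ of $Q$, and remove the interior of $P' \cup Q'$ from $Y_2$.

Let $\pi: E \to X$ be a local homeomorphism, where $E$ is not assumed to be Hausdorff. A \emph{section over} $Y \subseteq X$ is a continuous map $s: Y \to E$ with $\pi \circ s = \mathrm{id}_Y$. Since $\pi$ is locally one-to-one, the set on which two sections agree is open in their common domain. Sections over finitely many closed sets which agree on the overlaps combine to a section over the union.

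\section{Stalks}
\label{sec:stalks}

Let $A$ be an $f$-ring with bounded inversion, and let $X = \Max A$. We write $M_x$ for the point $x \in X$ regarded as an ideal. The sets $D(a) = \{x: a \notin M_x\}$ form a base for the topology of $X$. Define
\[ O_x = \{a \in A: ab = 0 \text{ for some } b \notin M_x\}. \]
The ring $A_x = A/O_x$ is the \emph{stalk} at $x$. The images of $a \in A$ and $p \in A[t]$ in $A_x$ and $A_x[t]$ are denoted $a_x$ and $p_x$.

The next lemma belongs to the standard sheaf representation of $f$-rings (cf.\ \cite{keimel71}). We prove it in the form we need.

\begin{lem}
\label{lem:stalks}
With the above notation:
\begin{enumerate}
\item $X$ is compact Hausdorff, $O_x$ is an $\ell$-ideal, and $A_x$ is the localization of $A$ at $M_x$.
\item For $a,b \in A$, the sets $\{x: a_x = b_x\}$ and $\{x: a_x \leq b_x\}$ are open. If the first is all of $X$ then $a = b$, and if the second is all of $X$ then $a \leq b$.
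\item For each open cover of $X$ there are members $U_1,\ldots,U_k$, not necessarily distinct, and elements $e_1,\ldots,e_k \geq 0$ of $A$ with sum $1$, such that $(e_j)_x = 0$ for all $x \notin U_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that each maximal ideal $M$ is an $\ell$-ideal. If $m \in M$ then $|m| \in M$, because $|m|^2 = m^2$. Suppose that $|a| \leq |m|$ and $a \notin M$. Then $1 = ab + m'$ for some $b \in A$ and $m' \in M$, so that $1 \leq |m||b| + |m'| \in M$. This contradicts bounded inversion.

Thus $A \to A/M_x$ preserves the lattice operations. Since $(a - \frac12)^+(a - \frac12)^- = 0$, it follows that
\begin{equation}
\label{eq:half}
\begin{aligned}
a \in M_x &\implies (a - \tfrac12)^- \notin M_x \text{ and } (a - \tfrac12)^+ \in O_x, \\
a - 1 \in M_x &\implies (a - \tfrac12)^+ \notin M_x \text{ and } (a - \tfrac12)^- \in O_x.
\end{aligned}
\end{equation}

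For (1), recall that every open cover of the maximal spectrum of a ring has a finite subcover. Given $x \neq y$, choose $a \in M_x$ with $a - 1 \in M_y$. Then $D((a - \frac12)^-)$ and $D((a - \frac12)^+)$ are disjoint neighborhoods of $x$ and $y$. The ideal $O_x$ is an $\ell$-ideal, since $|a'| \leq |a|$ and $ab = 0$ imply $|a'b| \leq |ab| = 0$. It is the kernel of the map from $A$ to its localization at $M_x$, so it remains to see that $b_x$ is a unit for each $b \notin M_x$. Choose a multiple $a$ of $b$ with $a - 1 \in M_x$. By \eqref{eq:half} we have $a_x = (a \vee \frac12)_x$, and $a \vee \frac12$ is a unit.

For (2), note that if $ab = 0$, then $a_y = 0$ for all $y \in D(b)$. Hence $\{x: a_x = 0\}$ is open. If this set is $X$, then the annihilator of $a$ lies in no maximal ideal, so $a = 0$. Apply these remarks to $a - b$ and to $(a-b)^+$.

For (3), let $x$ lie in a member $U$ of the cover. Choose $a$ with $a - 1 \in M_x$ and $D(a) \subseteq U$, and put $c = (a - \frac12)^+$. By \eqref{eq:half}, $x \in D(c)$ and $c_y = 0$ for all $y \notin U$. Choose finitely many such elements $c_j$ for which the sets $D(c_j)$ cover $X$. Since maximal ideals are $\ell$-ideals, the sum of the $c_j$ lies in none of them, and so is a unit. Dividing each $c_j$ by this sum gives $e_j$.
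\end{proof}

A subset of a totally ordered set is \emph{convex} if it contains all elements lying between any two of its members.

\begin{lem}
\label{lem:patch}
Suppose that every stalk is totally ordered, and let $C_x \subseteq A_x$ be a convex set for each $x \in X$. Suppose that each point has a neighborhood $U$ for which some $a \in A$ satisfies $a_y \in C_y$ for all $y \in U$. Then there is $a \in A$ such that $a_x \in C_x$ for all $x \in X$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:stalks}(3) to the cover by such open sets $U$. Let $a_j$ be the element associated with $U_j$, and put $a = \sum_j e_j a_j$. Then $a_x$ lies between the least and the greatest of the elements $(a_j)_x$ with $x \in U_j$, and these belong to $C_x$.
\end{proof}

Let $E_A$ be the disjoint union of the stalks, with the sets $\{a_y: y \in U\}$, for $a \in A$ and $U \subseteq X$ open, as a base. By Lemma \ref{lem:stalks}(2), the projection $E_A \to X$ is a local homeomorphism, and $x \mapsto a_x$ is a section for each $a \in A$. Every section over $X$ is locally of this form. When the stalks are totally ordered, it is globally of this form, by Lemma \ref{lem:patch} applied to one-point sets $C_x$.

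We can now prove one half of Theorem \ref{thm:rings}. For $A = C(X)$ this is the first assertion of Theorem \ref{thml:HLM}, and the use of a cubic in the last step follows \cite{DH00}. We set $\varphi(t) = t^3 - 3t$, and note that in any totally ordered $\Q$-algebra
\begin{equation}
\label{eq:cubic}
-\tfrac32 \leq w \leq -1 \implies \varphi(w) \geq \tfrac34,
\qquad\quad
w \geq -2 \implies \varphi(w) \geq -2,
\end{equation}
because $\varphi(w) = (-w)(3 - w^2)$ and $\varphi(w) + 2 = (w-1)^2(w+2)$.

\begin{prop}
\label{prop:necessary}
Every IVT ring satisfies conditions (1)--(3) of Theorem \ref{thm:rings}.
\end{prop}

\begin{proof}
Let $A$ be an IVT ring. If $a \geq 1$, then $at - 1$ has a root between $0$ and $1$. Hence $A$ has bounded inversion. Let $X = \Max A$ and fix $x \in X$.

Given $a \in A$, the polynomial $|a|t - a$ has a root $k$ between $-1$ and $1$. Then $(1-k)a^+ = (1+k)a^-$. In every totally ordered quotient of $A$ one side of this equation vanishes, so both sides are $0$. Since $1-k$ and $1+k$ do not both lie in $M_x$, one of $a^+$ and $a^-$ belongs to $O_x$. Thus $A_x$ is totally ordered.

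Suppose that $p \in A[t]$ and $p(0)_x \leq 0 \leq p(1)_x$. The polynomial
\[ q = p - (1-t)\,p(0)^+ + t\,p(1)^- \]
satisfies $q_x = p_x$ and $q(0) \leq 0 \leq q(1)$. A root of $q$ between $0$ and $1$ gives such a root of $p_x$. Thus $A_x$ is an IVT ring.

Finally, suppose that $K, L \subseteq X$ are intersecting continua, with points $y \in K \smallsetminus L$ and $z \in L \smallsetminus K$. Applying Lemma \ref{lem:stalks}(3) to the cover $\{X \smallsetminus L, X \smallsetminus \{y\}\}$, we find $e \in A$ with $0 \leq e \leq 1$, $e_y = 1$, and $e_x = 0$ for all $x \in L$. Likewise there is $e'$ with $0 \leq e' \leq 1$, $e'_z = 1$, and $e'_x = 0$ for all $x \in K$. Let $f = 3(e' - e)$. The polynomial $\varphi - f$ has a root $w$ between $-3$ and $3$.

For $x \in K$ we have $\varphi(w_x) = f_x \leq 0$. So by \eqref{eq:cubic}, $K$ is covered by the disjoint open sets $\{x: w_x \leq -\frac32\}$ and $\{x: w_x \geq -1\}$. As $\varphi(w_y) = -3$, the point $y$ is not in the second set. Therefore $w_x \leq -\frac32$ for all $x \in K$. Since $\varphi$ is odd, the same argument gives $w_x \geq \frac32$ for all $x \in L$. This is impossible on $K \cap L$.
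\end{proof}

\section{Fences}
\label{sec:fences}

In this section and the next, $A$ is an $f$-ring satisfying conditions (1) and (2) of Theorem \ref{thm:rings}, and $X = \Max A$. Our first aim is to divide the interval from $0$ to $1$ into pieces on which a given polynomial is monotone in every stalk. The division points are versions of the virtual roots of \cite{GLM98}.

The stalks may contain nilpotent elements, so we use an algebraic form of the mean value theorem (cf.\ \cite{LR91}).

\begin{lem}
\label{lem:mvt}
Let $R$ be a totally ordered $\Q$-algebra, let $q \in R[t]$, and let $a \leq b$ in $R$. If $q' \geq 0$ on the open interval $(a,b)$, then $q$ is non-decreasing on $[a,b]$.
\end{lem}

\begin{proof}
Fix $d \geq 1$ with $\deg q \leq d$, and put $\gamma(\mu) = (1,\mu,\ldots,\mu^{d-1}) \in \R^d$. The vector $\xi = \int_0^1 \gamma(\mu)\,d\mu$ belongs to the convex cone generated by the vectors $\gamma(\mu)$ with $\mu \in \Q \cap (0,1)$. Otherwise some non-zero linear functional would be non-negative on this cone and non-positive at $\xi$, and we would have a non-zero polynomial which is non-negative on $[0,1]$ and has non-positive integral. By Carath\'eodory's theorem, $\xi = \sum_j \lambda_j \gamma(\mu_j)$ with $\lambda_j > 0$, $\mu_j \in \Q \cap (0,1)$, and the $\gamma(\mu_j)$ linearly independent. The $\lambda_j$ are then rational.

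The identity $r(1) - r(0) = \sum_j \lambda_j r'(\mu_j)$ holds for $r = 1,t,\ldots,t^d$, and hence for all $r \in R[t]$ of degree at most $d$. For $a \leq a' < b' \leq b$, taking $r(t) = q(a' + t(b'-a'))$ gives
\[ q(b') - q(a') = (b'-a') \sum_j \lambda_j\, q'\bigl(a' + \mu_j(b'-a')\bigr). \]
Since $\mu_j$ and $1 - \mu_j$ are positive units, all the arguments of $q'$ lie in $(a,b)$. So the right side is non-negative.
\end{proof}

\begin{lem}
\label{lem:turn}
Let $a \leq b$ in $A$ and $r \in A[t]$, and suppose that $r_x$ is non-decreasing on $[a_x,b_x]$ for each $x \in X$. Then there is $e \in A$ with $a \leq e \leq b$ such that, for each $x$, we have $r_x \leq 0$ on $[a_x,e_x)$ and $r_x \geq 0$ on $(e_x,b_x]$.
\end{lem}

\begin{proof}
Let $C_x$ be the set of those $c \in [a_x,b_x]$ for which $r_x \leq 0$ on $[a_x,c)$ and $r_x \geq 0$ on $(c,b_x]$. This set is convex. Since $A_x$ is a totally ordered IVT ring, at least one of the following holds at a given point $x$:
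\begin{itemize}
\item $r(a)_x \geq 0$;
\item $r(b)_x \leq 0$;
\item there is $c \in A$ with $a_x \leq c_x \leq b_x$ and $r(c)_x = 0$.
\end{itemize}
By Lemma \ref{lem:stalks}(2), the same relations hold at all $y$ near $x$. By the monotonicity of $r_y$, they imply that $C_y$ contains $a_y$, $b_y$ or $c_y$, respectively. Now apply Lemma \ref{lem:patch}.
\end{proof}

\begin{defn}
A \emph{fence} for $q \in A[t]$ is a sequence $0 = c_0 \leq c_1 \leq \cdots \leq c_m = 1$ in $A$, with $m$ odd, such that $(-1)^{i+1} q_x$ is non-decreasing on $[(c_{i-1})_x,(c_i)_x]$ for each $x \in X$ and each $i = 1,\ldots,m$.
\end{defn}

\begin{prop}
\label{prop:fence}
Every polynomial $q \in A[t]$ has a fence.
\end{prop}

\begin{proof}
We use induction on the degree. If $q$ is constant, then $0,1$ is a fence. Otherwise, let $c_0,\ldots,c_m$ be a fence for $q'$. For each $i$, apply Lemma \ref{lem:turn} to $(-1)^{i+1}q'$ to obtain an element $e_i$ between $c_{i-1}$ and $c_i$.

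By Lemma \ref{lem:mvt}, in every stalk $(-1)^{i+1}q$ is non-increasing on $[c_{i-1},e_i]$ and non-decreasing on $[e_i,c_i]$. Hence $q$ is non-increasing on $[0,e_1]$, the polynomial $(-1)^{i+1}q$ is non-decreasing on $[e_i,e_{i+1}]$ for $1 \leq i < m$, and $q$ is non-decreasing on $[e_m,1]$. Therefore $0,0,e_1,\ldots,e_m,1$ is a fence for $q$.
\end{proof}

\section{Ladders}
\label{sec:ladders}

Each piece of a fence contains a root over part of $X$, and the roots in two consecutive pieces come together where the polynomial vanishes at their common endpoint. The following definition retains only this information. It is a sheaf-theoretic counterpart of the stairwell structures and folding maps of \cite{HO16}.

Let $\pi: E \to X$ be any local homeomorphism, and let $Y \subseteq X$ be closed. A \emph{gate} on $Y$ is a pair $(H,J)$ of closed sets with $H \cup J = Y$. The \emph{trivial gate} is $(Y,\emptyset)$.

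\begin{defn}
\label{defn:ladder}
A \emph{ladder of length $m \geq 1$ over $Y$} is a sequence
\[ \Lambda = \langle \Gamma_0, s_1, \Gamma_1, \ldots, s_m, \Gamma_m \rangle, \]
where each $\Gamma_i = (H_i,J_i)$ is a gate on $Y$ and each $s_i$ is a section of $\pi$ over $H_{i-1} \cap H_i$, such that:
\begin{enumerate}[label=(\textbf{L\arabic*})]
\item \label{L1} $J_0 = J_m = \emptyset$;
\item \label{L2} $J_{i-1} \cap J_i = \emptyset$ for $i = 1,\ldots,m$; and
\item \label{L3} $s_i = s_{i+1}$ on $H_i \cap J_i$ for $i = 1,\ldots,m-1$.
\end{enumerate}
\end{defn}

By \ref{L2} we have $J_i \subseteq H_{i-1} \cap H_{i+1}$, so both sections in \ref{L3} are defined on $H_i \cap J_i$. One should picture $s_i$ and $s_{i+1}$ as two sheets which merge over $H_i \cap J_i$ and are both absent outside $H_i$. A ladder of length $1$ is simply a section over $Y$.

We will use four operations on ladders. Each yields a ladder because conditions \ref{L1}--\ref{L3} can be checked one point at a time.
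\begin{itemize}
\item \emph{Restriction.} For closed $C \subseteq Y$, intersecting all sets with $C$ and restricting all sections gives a ladder $\Lambda|C$.
\item \emph{Tails.} If $k < m$ and $C \subseteq Y$ is a closed set missing $J_k$, then the restriction of $\langle \Gamma_k, s_{k+1}, \ldots, s_m, \Gamma_m \rangle$ to $C$ is a ladder of length $m-k$. We denote it by $\Lambda^{(k)}|C$.
\item \emph{Prefixing.} If $\sigma$ is a section over all of $Y$, then placing the trivial gate and $\sigma$ in front of $\Lambda$ gives a ladder of length $m+1$.
\item \emph{Pasting.} Two ladders of the same length over closed sets $Y'$ and $Y''$ which have the same restriction to $Y' \cap Y''$ combine, by taking unions term by term, to a ladder over $Y' \cup Y''$ which restricts to each of them.
\end{itemize}

We return to the ring $A$. For $p \in A[t]$, let $E_p$ be the set of all $r \in A_x$, for $x \in X$, such that $0 \leq r \leq 1$ and $p_x(r) = 0$. By Lemma \ref{lem:stalks}(2), $E_p$ is open in $E_A$, so $E_p \to X$ is a local homeomorphism.

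\begin{prop}
\label{prop:get ladder}
If $p(0) \leq 0 \leq p(1)$, then $E_p \to X$ admits a ladder of odd length over $X$.
\end{prop}

\begin{proof}
Let $c_0,\ldots,c_m$ be a fence for $p$, and put $f_i = (-1)^{i+1}p(c_i)$. Since $m$ is odd, $f_0 \geq 0$ and $f_m \geq 0$. By the definition of a fence, $-f_{i-1} \leq f_i$ for $i = 1,\ldots,m$.

The stalks are totally ordered, so by Lemma \ref{lem:stalks}(2) the disjoint sets
\[ P_i = \{x: (f_i)_x > 0\} \quad \text{and} \quad N_i = \{x: (f_i)_x < 0\} \]
are closed. Moreover, $N_0 = N_m = \emptyset$ and $N_{i-1} \cap N_i = \emptyset$. By normality there are open sets $W_i \supseteq N_i$, with $W_0 = W_m = \emptyset$, whose closures $J_i$ satisfy $J_i \cap P_i = \emptyset$ and $J_{i-1} \cap J_i = \emptyset$. Let $H_i = X \smallsetminus W_i$. The gates $(H_i,J_i)$ satisfy \ref{L1} and \ref{L2}. We have $(f_i)_x \geq 0$ for $x \in H_i$, and $p(c_i)_x = 0$ for $x \in H_i \cap J_i$.

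Fix $i \in \{1,\ldots,m\}$ and write $H = H_{i-1} \cap H_i$. Let $R_x$ be the set of roots of $p_x$ in $[(c_{i-1})_x,(c_i)_x]$. It is convex because $p_x$ is monotone on this interval. Define
\[ C_x = \begin{cases}
A_x & \text{if } x \notin H, \\
\{(c_{i-1})_x\} & \text{if } x \in H \cap J_{i-1}, \\
\{(c_i)_x\} & \text{if } x \in H \cap J_i, \\
R_x & \text{if } x \in H \smallsetminus (J_{i-1} \cup J_i).
\end{cases} \]
Note that $C_x \subseteq R_x$ for all $x \in H$.

We check the hypothesis of Lemma \ref{lem:patch} at a point $x$. If $x \notin H$, any element works on the open set $X \smallsetminus H$. If $x \in H \cap J_i$, then $c_i$ works on the neighborhood $\{y: p(c_i)_y = 0\} \smallsetminus J_{i-1}$ of $x$. The case $x \in H \cap J_{i-1}$ is symmetric. In the remaining case, $(-1)^{i+1}p_x$ takes the values $-(f_{i-1})_x \leq 0$ and $(f_i)_x \geq 0$ at the ends of the interval. Since $A_x$ is an IVT ring, there is $a \in A$ with $a_x \in R_x$. For all $y$ near $x$ we then have $a_y \in R_y$ and $y \notin J_{i-1} \cup J_i$, so $a_y \in C_y$.

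Hence there is $a \in A$ with $a_x \in C_x$ for all $x$. Define $s_i(x) = a_x$ for $x \in H$. This is a section of $E_p$ over $H$. For $1 \leq i < m$ and $x \in H_i \cap J_i$, we obtain $s_i(x) = (c_i)_x = s_{i+1}(x)$, which is \ref{L3}.
\end{proof}

\section{Shortening ladders}
\label{sec:shortening}

In this section, $X$ is any compact hereditarily indecomposable space and $\pi: E \to X$ is any local homeomorphism. We show that a ladder can be shortened by two.

Theorem \ref{thml:KM} allows us to join the first three sheets into one, using $s_1$, $s_2$ and $s_3$ on three closed sets $Y_1$, $Y_2$ and $Y_3$. Over $Y_3$ nothing more is needed. Over $Y_1 \cup Y_2$ we are left with the ladder which begins with $s_2$. This is shorter than the original, so we can treat it by induction, provided that we do not disturb it where $Y_2$ meets $Y_3$. That is the purpose of the last condition in the next proposition. The induction is an adaptation of the unfolding procedure of \cite[Section 6]{HO16}.

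\begin{prop}
\label{prop:shorten}
Let $\Lambda = \langle \Gamma_0, s_1, \ldots, s_m, \Gamma_m \rangle$ be a ladder of length $m \geq 3$ over a closed set $Y \subseteq X$, where $\Gamma_i = (H_i,J_i)$. Then there is a ladder $\Lambda^*$ of length $m-2$ over $Y$ such that $\Lambda^*|J_1 = \Lambda^{(2)}|J_1$.
\end{prop}

\begin{proof}
The tail $\Lambda^{(2)}|J_1$ is defined because $J_1 \cap J_2 = \emptyset$. We argue by induction on $m$, for all closed sets $Y$ at once.

\medskip\noindent
\textbf{The first three sheets.}
The sets
\begin{align*}
B_1 &= \{y \in H_1 \cap H_2: s_1(y) \neq s_2(y)\}, \\
B_2 &= \{y \in H_1 \cap H_2 \cap H_3: s_2(y) \neq s_3(y)\}
\end{align*}
are closed. By \ref{L3}, $B_1$ misses $J_1$ and $B_2$ misses $J_2$. Thus we may apply Theorem \ref{thml:KM}, and the remark following it, to $Y$ with
\[ P = J_2, \quad U = Y \smallsetminus (B_2 \cup J_3), \quad Q = J_1, \quad V = Y \smallsetminus B_1. \]
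We obtain closed sets $Y_1,Y_2,Y_3$ covering $Y$ such that
\begin{itemize}
\item $J_2 \subseteq Y_1$, $J_1 \subseteq Y_3$ and $Y_1 \cap Y_3 = \emptyset$;
\item $Y_2$ misses $J_1 \cup J_2$;
\item $Y_1 \cap Y_2$ misses $B_1$; and
\item $Y_2 \cap Y_3$ misses $B_2 \cup J_3$.
\end{itemize}
Put $Y' = Y_1 \cup Y_2$ and $C = Y' \cap Y_3 = Y_2 \cap Y_3$.

The set $Y'$ misses $J_1$, and $Y_2 \cup Y_3$ misses $J_2$. Hence $Y' \subseteq H_1$ and $Y_2 \subseteq H_1 \cap H_2$. So $s_1$ is defined on $Y_1$, $s_2$ is defined on $Y_2$, and they agree on $Y_1 \cap Y_2$. Let $\sigma$ be the section over $Y'$ which equals $s_1$ on $Y_1$ and $s_2$ on $Y_2$. The set $C$ misses $J_1$, $J_2$, $J_3$ and $B_2$. Consequently,
\begin{equation}
\label{eq:on C}
\Gamma_2 \text{ and } \Gamma_3 \text{ restrict to the trivial gate on } C, \text{ and } \sigma = s_2 = s_3 \text{ on } C.
\end{equation}

Since $Y_3$ misses $J_2$, we have the ladder $\Lambda'' = \Lambda^{(2)}|Y_3$ of length $m-2$. It suffices to find a ladder $\Lambda'$ of length $m-2$ over $Y'$ such that
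\begin{equation}
\label{eq:match}
\Lambda'|C = \Lambda^{(2)}|C.
\end{equation}
Indeed, we can then paste $\Lambda'$ and $\Lambda''$ to form $\Lambda^*$, and $\Lambda^*|J_1 = \Lambda^{(2)}|J_1$ because $J_1 \subseteq Y_3$.

If $m = 3$, let $\Lambda'$ be the ladder of length $1$ given by $\sigma$. Then \eqref{eq:match} follows from \eqref{eq:on C}.

\medskip\noindent
\textbf{The remaining sheets.}
Suppose that $m \geq 4$. Since $Y'$ misses $J_1$, we have the ladder $\Lambda^{(1)}|Y'$ of length $m-1$. Its gate of index $1$ is $(H_2 \cap Y', J_2)$. Let $\Theta$ be obtained from this ladder by replacing that gate with
\[ (H_2 \cap Y',\; J_2 \cup C) \]
and leaving all other terms unchanged. Then $\Theta$ is a ladder over $Y'$. Condition \ref{L2} is preserved because $C$ misses $J_1$ and $J_3$, and \ref{L3} is preserved because $s_2 = s_3$ on $C$.

By the induction hypothesis, there is a ladder $\Theta^*$ of length $m-3$ over $Y'$ whose restriction to $J_2 \cup C$ is $\Theta^{(2)}|(J_2 \cup C)$. In particular,
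\[ \Theta^*|C = \Lambda^{(3)}|C. \]
Let $\Lambda'$ be obtained by prefixing $\sigma$ to $\Theta^*$. It has length $m-2$. By \eqref{eq:on C}, its restriction to $C$ consists of the gate $\Gamma_2$ and the section $s_3$, both restricted to $C$, followed by $\Lambda^{(3)}|C$. This is \eqref{eq:match}.
\end{proof}

\begin{thm}
\label{thm:section}
Let $X$ be a compact hereditarily indecomposable space. If a local homeomorphism $E \to X$ admits a ladder of odd length over $X$, then it has a section over $X$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:shorten} until the length is $1$.
\end{proof}

\section{Applications}
\label{sec:applications}

We now combine the algebraic and topological parts of the argument.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
The conditions are necessary by Proposition \ref{prop:necessary}. Suppose that they hold, and let $p \in A[t]$ satisfy $p(0) \leq 0 \leq p(1)$. By Proposition \ref{prop:get ladder} and Theorem \ref{thm:section}, $E_p$ has a section over $\Max A$. As noted after Lemma \ref{lem:patch}, this section is $x \mapsto w_x$ for some $w \in A$. By Lemma \ref{lem:stalks}(2), $0 \leq w \leq 1$ and $p(w) = 0$.
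\end{proof}

For compact $X$, the ring $C(X)$ has bounded inversion, its maximal ideal space is $X$, and its stalk at $x$ is the ring of germs of continuous functions at $x$. The following lemma is essentially due to Cherlin and Dickmann \cite{CD86}; a direct proof is short.

\begin{lem}
\label{lem:germs}
A compact space $X$ is an $F$-space if and only if all stalks of $C(X)$ are totally ordered. In this case they are IVT rings.
\end{lem}

\begin{proof}
The germ of $f$ at $x$ is comparable with $0$ if and only if $x$ is not in the closure of both $\{f > 0\}$ and $\{f < 0\}$. This gives the first assertion.

Let $X$ be an $F$-space and let $x \in X$. The stalk at $x$ is an integral domain: if $fg = 0$ near $x$, and say $|f| \leq |g|$ near $x$, then $f^2 = 0$ near $x$.

Let $p = \sum_{i=0}^d a_i t^i \in C(X)[t]$, with $d \geq 1$, satisfy $p(0) \leq 0 \leq p(1)$ near $x$. Let $W$ be the cozero set on which some $a_i$ is non-zero. For $y \in W$, the polynomial $\sum_i a_i(y)t^i$ has $d$ roots in the Riemann sphere, counted with multiplicity, where a drop in degree contributes roots at $\infty$. This unordered $d$-tuple depends continuously on $y$. Fix a retraction of the sphere onto $[0,1]$, and list the images of the roots as $r_1(y) \leq \cdots \leq r_d(y)$. The functions $r_j$ are continuous on $W$, so they extend to continuous functions $r_j: X \to [0,1]$.

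For $y$ near $x$, the polynomial $\sum_i a_i(y)t^i$ either vanishes identically or has a root in $[0,1]$, which is then one of the numbers $r_j(y)$. Thus $p(r_1) \cdots p(r_d)$ vanishes near $x$. Since the stalk is an integral domain, some $p(r_j)$ vanishes near $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
For compact $X$, the result follows from Theorem \ref{thm:rings} and Lemma \ref{lem:germs}. It remains to show that a Tychonoff space $X$ is an IVT-space if and only if $\beta X$ is one. Identify $C(\beta X)$ with the ring of bounded functions in $C(X)$.

If $X$ is an IVT-space then so is $\beta X$, because a function lying between two bounded functions is bounded. Conversely, let $\beta X$ be an IVT-space, and let $p = \sum_i a_i t^i \in C(X)[t]$ satisfy $p(0) \leq 0 \leq p(1)$. Dividing $p$ by $1 + \sum_i |a_i|$ makes its coefficients bounded, and changes neither its signs nor its roots. Hence $p$ has a root between $0$ and $1$.
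\end{proof}

To construct examples we need some known properties of ultracopowers (cf.\ \cite{bankston87,HP08}), whose proofs we recall.

\begin{lem}
\label{lem:copower}
Let $K$ be a compact space and $\U$ a free ultrafilter on $\N$. Then $K_\U$ is a compact $F$-space which maps continuously onto $K$, and $\dim K_\U = \dim K$. If $K$ is connected, or hereditarily indecomposable, then so is $K_\U$.
\end{lem}

\begin{proof}
Let $Z = \beta(\N \times K)$, and let $\rho: Z \to K$ extend the second projection. Since $\N \times K$ is normal, taking closures in $Z$ commutes with finite intersections of closed subsets of $\N \times K$. By compactness, it follows that the closure of a closed set $G \subseteq \N \times K$ meets $K_\U$ if and only if $G$ meets $\{n\} \times K$ for $\U$-almost all $n$. In particular, $\rho(K_\U) = K$. The space $K_\U$ is closed in $Z \smallsetminus (\N \times K)$, which is a compact $F$-space \cite[14.27]{GJ60}, so it is an $F$-space.

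Suppose that $K$ is connected and that a continuous $h: Z \to [0,1]$ takes the values $0$ and $1$ on $K_\U$. For $\U$-almost all $n$, it takes values on both sides of $\frac12$ on $\{n\} \times K$, and hence takes the value $\frac12$ there. So $h$ takes the value $\frac12$ on $K_\U$. By Urysohn's lemma, $K_\U$ is connected.

Suppose that $K$ is hereditarily indecomposable. Let $P,Q \subseteq Z$ be disjoint closed sets with open neighborhoods $U$ and $V$. Choose disjoint closed neighborhoods $P'$ and $Q'$ of $P$ and $Q$, and open sets $U' \supseteq P'$ and $V' \supseteq Q'$ with $\overline{U'} \subseteq U$ and $\overline{V'} \subseteq V$. Apply Theorem \ref{thml:KM} to the traces of $P',Q',U',V'$ on each $\{n\} \times K$. Taking unions over $n$, and then closures in $Z$, gives three sets as in Theorem \ref{thml:KM} for $P,Q,U,V$. Hence $Z$, and with it $K_\U$, is hereditarily indecomposable.

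Finally, $\dim K_\U \leq \dim Z = \dim (\N \times K) = \dim K$; see \cite[Section 7.1]{engelking89}. For the reverse inequality, recall that a compact space has dimension at least $k$ if and only if it contains $k$ pairs $(P_i,Q_i)$ of disjoint closed sets such that any continuous functions $h_1,\ldots,h_k$, with $h_i < 0$ on $P_i$ and $h_i > 0$ on $Q_i$, have a common zero. Suppose that $K$ contains such pairs, and let $h_1,\ldots,h_k \in C(K_\U)$ have the prescribed signs on their preimages under $\rho$. Extend each $h_i$ to $Z$. For $\U$-almost all $n$, the extensions have the prescribed signs on $\{n\} \times P_i$ and $\{n\} \times Q_i$, and so have a common zero in $\{n\} \times K$. Hence they have a common zero in $K_\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continua}]
Bing \cite{bing51} constructed hereditarily indecomposable continua of each dimension $n \in \{1,2,\ldots,\infty\}$. Hart, van Mill and Pol \cite[Section 4.3]{HMP00} proved that every continuum is a continuous image of a one-dimensional hereditarily indecomposable continuum. By Lemma \ref{lem:copower} and Theorem \ref{thm:spaces}, ultracopowers of these continua have the required properties.
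\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $X$ be hereditarily indecomposable, and let $F$ and $\varepsilon$ be given. For large $d$, the Bernstein polynomial
\[ p(x,t) = \sum_{i=0}^d F\bigl(x,\tfrac{i}{d}\bigr) \binom{d}{i} t^i (1-t)^{d-i} \]
is uniformly within $\frac{\varepsilon}{2}$ of $F$, and it agrees with $F$ for $t = 0$ and $t = 1$. Let $Z = \beta(\N \times X)$ and $\rho: Z \to X$ be as in the proof of Lemma \ref{lem:copower}. Since $X_\U$ is an IVT-space, there is a continuous $w: X_\U \to [0,1]$ with $p(\rho(z),w(z)) = 0$ for all $z \in X_\U$. Extend $w$ to a continuous function $Z \to [0,1]$. The closed set on which $|p(\rho(z),w(z))| \geq \frac{\varepsilon}{2}$ misses $X_\U$, so it misses $\{n\} \times X$ for some $n$. Then $g(x) = w(n,x)$ is as required.

For the converse, suppose that $K, L \subseteq X$ are intersecting continua, with points $y \in K \smallsetminus L$ and $z \in L \smallsetminus K$. Choose a continuous $f: X \to [-3,3]$ with $f \leq 0$ on $K$, $f \geq 0$ on $L$, $f(y) = -3$ and $f(z) = 3$. Applying the hypothesis to $F(x,t) = \varphi(6t-3) - f(x)$, we find $w \in C(X)$ with $|\varphi(w) - f| < \frac12$. By \eqref{eq:cubic}, $w$ takes no value in $[-\frac32,-1]$ on $K$, and $w(y) < -2$. Hence $w < -\frac32$ on $K$. Symmetrically $w > \frac32$ on $L$, a contradiction.
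\end{proof}

\section{Discussion and questions}
\label{sec:discussion}

Theorem \ref{thm:approx} can be restated in the language of Theorem \ref{thml:HO}. Let $X$ be compact and hereditarily indecomposable, let $M \subseteq X \times (0,1)$ be a closed set separating $X \times \{0\}$ from $X \times \{1\}$, and let $U \subseteq X \times (0,1)$ be an open set containing $M$. The complement of $U$ is the union of two disjoint closed sets, one containing $X \times \{0\}$ and the other $X \times \{1\}$. Taking $F = -1$ on the first and $F = 1$ on the second, we see that $U$ contains the graph of a continuous function on $X$.

\bigskip
Without the $F$-space hypothesis, approximate roots cannot in general be replaced by exact ones, even for monic polynomials. The next proposition applies in particular to the pseudo-arc.

\begin{prop}
\label{prop:metric}
If a compact metric space $X$ contains a non-degenerate continuum, then there is $f \in C(X)$ such that $t^3 - 3t - f$ has no root in $C(X)$.
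\end{prop}

\begin{proof}
Choose non-degenerate continua $K \subsetneq L \subseteq X$. Since $L$ is connected, there are distinct points $x_n \in L \smallsetminus K$ converging to a point $b \in K$. Fix $a \in K \smallsetminus \{b\}$. By the Tietze extension theorem, there is $f \in C(X)$ with
\[ f(x) = 2 - 5\,\frac{d(x,b)}{d(a,b)} \quad \text{for } x \in K, \qquad f(x_n) = 2 + \frac1n. \]
Suppose that $w \in C(X)$ and $\varphi(w) = f$. Since $\varphi(t) \leq 2$ for $t \leq 2$, we have $w(x_n) > 2$ for all $n$, so $w(b) \geq 2$. Since $f(a) = -3$, we have $w(a) < -2$. Therefore $w(x) = -1$ for some $x \in K$. Then $f(x) = \varphi(-1) = 2$, which forces $x = b$, a contradiction.
\end{proof}

The polynomial in Proposition \ref{prop:metric} is negative at $-N$ and positive at $N$ for large constants $N$. So the intermediate value theorem for monic polynomials fails on the pseudo-arc. This restricted theorem implies hereditary indecomposability, by the proof of Theorem \ref{thm:approx}, and is therefore strictly stronger than it.

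\begin{question}
Which compact spaces $X$ satisfy the intermediate value theorem for monic polynomials over $C(X)$?
\end{question}

\bigskip
On ultracopowers, exact roots exist for all continuous functions and not only for polynomials. Let $K$ be compact and hereditarily indecomposable, and let $F: K_\U \times [0,1] \to \R$ be continuous, with $F(x,0) \leq 0 \leq F(x,1)$. Extend $F$ to $\beta(\N \times K) \times [0,1]$, and restore the inequalities by adding $t\,F(x,1)^- - (1-t)F(x,0)^+$. On $\{n\} \times K$, Theorem \ref{thm:approx} gives a root up to an error of $\frac1n$. Together these functions extend continuously to $\beta(\N \times K)$, and the extension is an exact root on $K_\U$.

For a general $F$-space this limiting argument is not available, and our proof of Theorem \ref{thm:spaces} uses the fact that a polynomial has a finite fence.

\begin{question}
Let $X$ be a compact hereditarily indecomposable $F$-space, and let $F: X \times [0,1] \to \R$ be continuous, with $F(x,0) \leq 0 \leq F(x,1)$ for all $x$. Is there a continuous $g: X \to [0,1]$ such that $F(x,g(x)) = 0$ for all $x$?
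\end{question}

\end{document}
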